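\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\var}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the energy identity and no neck property]{A short proof of the energy identity and no neck property for $\var$-harmonic and $\alpha$-harmonic maps into homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize
\textsc{Abstract.}
Bayer and Roberts proved that $\var$-harmonic and $\alpha$-harmonic maps from a surface into a homogeneous manifold lose no energy and form no necks as they bubble. We deduce these results, for both approximations and for arbitrary bubble trees, from one pointwise bound. The bound is proved by rescaling and Liouville's theorem.
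\end{quote}

\section{Introduction}

Let $(M^2,g)$ be a closed connected Riemannian surface, and fix a closed Riemannian manifold $N$ isometrically embedded in $\R^l$. Harmonic maps $M\to N$ are the critical points of $E_0[u]=\frac12\int_M|\nabla u|^2$. To gain the Palais--Smale condition, Sacks and Uhlenbeck \cite{SU} and Lamm \cite{Lamm} replaced $E_0$ by
\[
\bar E_\alpha[u]=\frac12\int_M\big((1+|\nabla u|^2)^\alpha-1\big)
\quad\text{and}\quad
\tilde E_\var[u]=\frac12\int_M\big(|\nabla u|^2+\var|\Delta u|^2\big)
\]
respectively, with $\alpha>1$ and $\var>0$. The critical points, called $\alpha$-harmonic and $\var$-harmonic maps, are smooth. They satisfy
\begin{equation}\label{eq:EL}
\big(\Div(F\nabla u)\big)^\top=0
\qquad\text{and}\qquad
(\Delta u-\var\Delta^2u)^\top=0
\end{equation}
respectively, where $F=(1+|\nabla u|^2)^{\alpha-1}$ and $\top$ is the projection onto $T_uN$.

As $\alpha\to1$ or $\var\to0$, a sequence of bounded energy splits into a harmonic map and finitely many harmonic spheres. The energy identity says that these account for all the energy. The no neck property says that they describe the sequence up to a uniformly small error. Both hold for sequences of harmonic maps \cite{Parker}, but the energy identity can fail for either approximation \cite{LWcounter,BR}. Li and Wang \cite{LW} and Roberts \cite{Roberts} expressed the lost energy and the length of the neck in terms of the bubbling scales.

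For round spheres, Lamm \cite{Lamm} proved the energy identity in the $\var$-case, and Li and Zhu \cite{LZ} proved both properties in the $\alpha$-case. Bayer and Roberts \cite{BR} obtained both properties in both cases for homogeneous targets. They reduce to one bubble, apply a Hodge decomposition and Wente's inequality, and conclude with the $L^{2,1}$--$L^{2,\infty}$ duality of Lin and Rivi\`ere \cite{LR}. Schlagenhauf \cite{Sch} derived pointwise neck estimates in the $\alpha$-case, also with Wente's inequality.

Two recent papers are closer to ours. Di Matteo and Lamm \cite{DL} treat the $\alpha$-case, and its analogue in higher dimensions, starting from the vanishing flux of the conserved currents. They combine a Caccioppoli estimate, a first-exit argument and a Pohozaev identity with a general criterion for the absence of necks. Li and Qi \cite{LQ} extend the three-circle method of Qing and Tian \cite{QT} to both approximations. They show that necks converge to geodesics, which conservation laws can force to be constant.

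We give a shorter proof of the theorems of \cite{BR}. Recall that $N$ is \emph{homogeneous} if its isometry group $G$ acts transitively. The orbit maps $G\to N$ are then submersions, so the Killing fields span every tangent space. The embedding is \emph{equivariant} if the action of $G$ extends to an orthogonal representation on $\R^l$; Moore \cite{Moore} showed that such embeddings exist. In that case each Killing field has the form $X(P)=\eta P$ with $\eta$ a constant antisymmetric matrix. The following laws come from \cite{LZ,BR} and go back to H\'elein \cite{Helein} for harmonic maps.

\begin{theorem}[Conservation laws]\label{thm:cons}
Let $X$ be a Killing field on $N$. If $u$ is $\alpha$-harmonic, then $J=F\langle du,X(u)\rangle$ is divergence free. If $u$ is $\var$-harmonic and $X(P)=\eta P$ with $\eta$ antisymmetric, then the same is true of
\[
J=\langle du,\eta u\rangle-\var\langle d\Delta u,\eta u\rangle+\var\langle\Delta u,\eta\,du\rangle .
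\]
\end{theorem}

We call two sequences of points and scales $(x_k,t_k)$ and $(y_k,s_k)$ \emph{separated} if
\[
\frac{s_kt_k}{(s_k+t_k+\dist(x_k,y_k))^2}\to0 .
\]
Equivalently, $\max\{t_k/s_k,\ s_k/t_k,\ \dist(x_k,y_k)/(s_k+t_k)\}\to\infty$. The setting of the main theorems is the standard bubble decomposition, which holds for every target. It is due to \cite{SU,Lamm}; see also \cite{Parker,LW,Roberts}.

\begin{theorem}[Bubbling]\label{thm:bubbling}
Let $u_k$ be $\var_k$-harmonic with $\var_k\to0$ and $\tilde E_{\var_k}[u_k]$ bounded, or $\alpha_k$-harmonic with $\alpha_k\to1$ and $\bar E_{\alpha_k}[u_k]$ bounded. Along a subsequence there are a smooth harmonic map $u_0:M\to N$, non-constant smooth harmonic maps $\omega^1,\dots,\omega^m:S^2=\R^2\cup\{\infty\}\to N$, and pairwise separated sequences $(x_k^j,t_k^j)$, with $x_k^j$ convergent and $t_k^j\to0$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
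\item $u_k\to u_0$ in $C^\infty_\loc(M\setminus\Sigma)$, where $\Sigma$ is the set of limits of the $x_k^j$.
\item $u_k(x_k^j+t_k^j\,\cdot)\to\omega^j$ in $C^1_\loc(\R^2\setminus\Sigma_j)$, where $\Sigma_j$ consists of the finite limits of $(x_k^i-x_k^j)/t_k^j$ with $t_k^i/t_k^j\to0$. In the $\var$-case the convergence is in $C^2_\loc$, and $\var_k/(t_k^j)^2\to0$.
\item The list is complete: no subsequence has a further bubble whose points and scales are separated from all the $(x_k^j,t_k^j)$.
\end{enumerate}
\end{theorem}

Here we use normal or isothermal coordinates around each $\xi\in\Sigma$. Fix any $R_0>0$ smaller than half the injectivity radius and half the distance between any two points of $\Sigma$. Choose cut-off functions $\chi_\xi$, with disjoint supports inside these charts, such that $\chi_\xi=1$ on $B_{R_0}(\xi)$. If $x_k^j\to\xi$, put
\[
\omega_k^j(x)=\chi_\xi(x)\Big(\omega^j\Big(\frac{x-x_k^j}{t_k^j}\Big)-\omega^j(\infty)\Big).
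\]
The cut-off only serves to define $\omega_k^j$ on all of $M$, and changes it by $O(t_k^j)$. Set $w_k=u_k-\sum_{j=1}^m\omega_k^j$. On $B_{R_0}(\xi)$ only the bubbles at $\xi$ contribute to this sum.

\begin{theorem}[Energy identity and no neck property for $\var$-harmonic maps]\label{thm:eps}
In the $\var$-case of Theorem \ref{thm:bubbling}, suppose that $N$ is homogeneous and equivariantly embedded. Then the following hold.
\begin{itemize}[leftmargin=*]
\item \textbf{Energy identity.} $\tilde E_{\var_k}[u_k]\to E_0[u_0]+\sum_{j=1}^mE_0[\omega^j]$, and for each $\xi\in\Sigma$
\[
\int_{B_{R_0}(\xi)}\big(|\nabla w_k|^2+\var_k|\Delta w_k|^2\big)\to\int_{B_{R_0}(\xi)}|\nabla u_0|^2 .
\]
\item \textbf{No neck property.} $\big\|u_k-u_0-\sum_{j=1}^m\omega_k^j\big\|_{L^\infty(M)}\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Energy identity and no neck property for $\alpha$-harmonic maps]\label{thm:alpha}
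In the $\alpha$-case of Theorem \ref{thm:bubbling}, suppose that $N$ is homogeneous. Then the following hold.
\begin{itemize}[leftmargin=*]
\item \textbf{Energy identity.} $\bar E_{\alpha_k}[u_k]\to E_0[u_0]+\sum_{j=1}^mE_0[\omega^j]$, and for each $\xi\in\Sigma$
\[
\int_{B_{R_0}(\xi)}\big((1+|\nabla w_k|^2)^{\alpha_k}-1\big)\to\int_{B_{R_0}(\xi)}|\nabla u_0|^2 .
\]
\item \textbf{No neck property.} $\big\|u_k-u_0-\sum_{j=1}^m\omega_k^j\big\|_{L^\infty(M)}\to0$.
\end{itemize}
\end{theorem}

The idea is to divide the gradient of $w_k-u_0$ by an explicit weight and rescale at the point where the quotient is largest. If the quotient does not tend to zero, the limit is a non-constant harmonic function $v$ on a punctured plane. The weight forces $\partial_zv$ to vanish at infinity and to have at most simple poles. The conservation laws make the residues vanish, which contradicts Liouville's theorem. The theorems then follow by integrating the weight. No Lorentz space or compensation estimates are needed, and there is no iteration along a neck or induction over the bubbles. Besides Theorem \ref{thm:bubbling}, the only result on these equations that we quote is the small energy estimate, which also holds for every target.

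Several ingredients are borrowed. Vanishing flux is the starting point of \cite{DL}, and harmonic limits of normalised maps on necks are used in \cite{LQ}. Improving a scale invariant pointwise estimate to a weighted one is the scheme of Druet, Hebey and Robert \cite{DHR}; see \cite{Laurain,DSW} for related arguments. The Pohozaev argument in Section \ref{sec:alpha} follows an idea of \cite{DL}. Our contribution is the weight, and the observation that with it a single rescaling handles the whole bubble tree in both problems.

\section{Pointwise bound for $\var$-harmonic and $\alpha$-harmonic maps}

We begin with the conservation laws.

\begin{proof}[Proof of Theorem \ref{thm:cons}]
In the two cases $\Div J$ equals
\begin{gather*}
\langle\Div(F\nabla u),X(u)\rangle+F\langle du,\nabla_{du}X\rangle,\\
\langle\Delta u-\var\Delta^2u,\eta u\rangle+\langle du,\eta\,du\rangle+\var\langle\Delta u,\eta\Delta u\rangle
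\end{gather*}
respectively. In each line the first term vanishes by \eqref{eq:EL}, and the others vanish because $\nabla X$ and $\eta$ are antisymmetric.
\end{proof}

From now on $u_k$ is as in Theorem \ref{thm:eps} or Theorem \ref{thm:alpha}. We assume $m\geq1$, since otherwise the convergence is smooth. To treat the two cases together, we put $\alpha_k=1$ in the first and $\var_k=0$ in the second, and use the pointwise seminorm
\[
e_k(f)=\big(|\nabla f|^2+\var_k|\Delta f|^2\big)^{1/2}.
\]
Constants $c,C>0$ do not depend on $k$, which is always taken large. The small energy estimate reads as follows.

\begin{lemma}[{\cite[Section 3]{SU}, \cite[Corollary 2.10]{Lamm}}]\label{lem:reg}
There is $\delta_0>0$ with the following property. Suppose that $R_k\to0$, $\var_k/R_k^2\to0$ and
\[
\mathcal E_k:=\int_{B_{32R_k}(y_k)}e_k(u_k)^2<\delta_0 .
\]
Then $U_k(z)=u_k(\exp_{y_k}(R_kz))$ satisfies $\|\nabla U_k\|\leq C\sqrt{\mathcal E_k}$. The norm is that of $C^3(B_1)$ in the $\var$-case, and that of $W^{1,4}(B_1)\subset C^{0,1/2}(B_1)$ in the $\alpha$-case.
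\end{lemma}

We now define the weight, dropping $k$ from part of the notation. For $j\geq1$ let $t_j=t_k^j$ and $d_j=t_j+\dist(\cdot,x_k^j)$. The base map is given the index $0$, with $t_0=d_0=1$ and $\omega_k^0=\omega^0=u_0$. Set
\[
\rho=\min_{0\leq j\leq m}d_j,\qquad
q_j=\frac{\rho\,t_j}{d_j^2}\in(0,1],\qquad
W=\frac1\rho\sum_{j=0}^m\sqrt{q_j}=\frac1{\sqrt\rho}\sum_{j=0}^m\frac{\sqrt{t_j}}{d_j}.
\]
Thus $\rho$ is the local length scale, and $q_j$ is of order one on the region where $u_k$ resembles $\omega^j$. For a single bubble of scale $t$ at the origin, $|x|W$ is comparable to $|x|^{1/2}+(t/|x|)^{1/2}$ on the neck.

We have $\var_k/\rho^2\to0$ uniformly. Since the bubbles are smooth on $S^2$, we also have $|\nabla^n\omega_k^j|\leq Ct_j/d_j^{n+1}$ for $n=1,2$. Hence
\begin{equation}\label{eq:bubble}
\rho\,e_k(\omega_k^j)\leq Cq_j .
\end{equation}
Moreover, separation gives
\begin{equation}\label{eq:sep}
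q_iq_j\leq\frac{t_it_j}{\max(d_i,d_j)^2}\to0\quad\text{uniformly on $M$, for $i\neq j$}.
\end{equation}
The function to be estimated is the remainder
\[
f_k=w_k-u_0=u_k-\sum_{j=0}^m\omega_k^j .
\]
The next lemma restates Theorem \ref{thm:bubbling} in pointwise form. It does not use homogeneity.

\begin{lemma}\label{lem:weak}
$\sup_M\rho\,e_k(f_k)\to0$.
\end{lemma}

\begin{proof}
It suffices to show that $\rho\,e_k(f_k)(y_k)\to0$ along any subsequence and any points $y_k$ for which all the $q_j(y_k)$ converge. By \eqref{eq:sep} at most one of the limits is non-zero.

Suppose that $q_j(y_k)\geq c$. Then $ct_j\leq\rho\leq d_j\leq t_j/c$ at $y_k$. So $y_k$ stays in a compact subset of $M\setminus\Sigma$ if $j=0$, and $(y_k-x_k^j)/t_j$ stays in a compact subset of $\R^2\setminus\Sigma_j$ if $j\geq1$. By (i) or (ii), $\rho\,e_k(u_k-\omega_k^j)(y_k)\to0$. The other terms of $f_k$ are negligible by \eqref{eq:bubble}.

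Suppose instead that all $q_j(y_k)\to0$. Then $s_k:=\rho(y_k)=q_0(y_k)\to0$, and $(y_k,s_k)$ is separated from every $(x_k^j,t_k^j)$. Completeness gives, in the usual way,
\[
\int_{B_{s_k/2}(y_k)}e_k(u_k)^2\to0 .
\]
Indeed, otherwise a subsequence of $u_k(\exp_{y_k}(s_k\,\cdot))$ either concentrates at a point of $\overline{B_{1/2}}$ or has a non-constant harmonic limit. In the first case, blowing up yields a bubble of scale $o(s_k)$ at points where $\rho\geq s_k/4$. In the second, the limit is itself a bubble. Either bubble is separated from all those listed, contrary to (iii). Lemma \ref{lem:reg} now gives $\rho\,e_k(u_k)(y_k)\to0$, and \eqref{eq:bubble} completes the proof.
\end{proof}

For homogeneous targets we can replace $1/\rho$ by $W$. This is the main step.

\begin{proposition}\label{prop:main}
$\lambda_k:=\max_M\dfrac{e_k(f_k)}{W}\to0$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_k\geq c$ along a subsequence, and let the maximum be attained at $y_k$. Put
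\[
s_k=\rho(y_k),\qquad
\mu_k=s_k\,e_k(f_k)(y_k)=s_k\lambda_kW(y_k)=\lambda_k\sum_j\sqrt{q_j(y_k)} .
\]
By Lemma \ref{lem:weak}, $\mu_k\to0$. Hence $q_j(y_k)\to0$ for all $j$, and in particular $s_k\to0$. By \eqref{eq:bubble} we have $e_k(\omega_k^j)\leq C\sqrt{q_j}\,\lambda_kW$, so
\begin{equation}\label{eq:umax}
e_k(u_k)\leq C\lambda_kW\ \text{ on }M,\qquad s_k\,e_k(u_k)(y_k)=(1+o(1))\mu_k .
\end{equation}

\emph{Step 1: rescaling.}
Let $\phi_k(z)=\exp_{y_k}(s_kz)$ for $z\in\C\cong T_{y_k}M$. We compute on $\C$ with the metrics $s_k^{-2}\phi_k^*g$, which converge smoothly on compact sets to the Euclidean metric. Pass to a subsequence such that, for each $j$, either $d_j(y_k)/s_k\to\infty$, or $d_j(y_k)/s_k$ is bounded and $\phi_k^{-1}(x_k^j)$ converges. Let $A\subset\C$ be the set of these limit points. It is finite, and non-empty by the definition of $s_k$. In the second alternative $t_j/s_k=q_j(y_k)\,d_j(y_k)^2/s_k^2\to0$. Therefore, locally uniformly,
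\[
D_k:=s_k^{-1}\rho\circ\phi_k\to D:=\dist(\cdot,A),\qquad D(0)=1 .
\]
At $x=\phi_k(z)$ we have $d_j(y_k)\leq d_j(x)+s_k|z|\leq d_j(x)(1+|z|/D_k)$, and so
\[
W(x)\leq W(y_k)\,D_k^{-1/2}(1+|z|/D_k).
\]
Define
\[
v_k=\frac{u_k\circ\phi_k-u_k(y_k)}{\mu_k},\qquad\hat\var_k=\frac{\var_k}{s_k^2}\to0 .
\]
By \eqref{eq:umax},
\[
\big(|\nabla v_k|^2+\hat\var_k|\Delta v_k|^2\big)^{1/2}\leq CD_k^{-1/2}(1+|z|/D_k),
\]
and at $z=0$ the left side tends to $1$. In particular, the integral of $e_k(u_k)^2$ over the image of a compact subset of $\C\setminus A$ is $O(\mu_k^2)$. Lemma \ref{lem:reg} then bounds $\nabla v_k$ locally on $\C\setminus A$, in $C^3$ in the $\var$-case and in $C^{0,1/2}$ in the $\alpha$-case. Since $v_k(0)=0$ and $\C\setminus A$ is connected, a subsequence converges in $C^1_\loc(\C\setminus A)$ to a function $v$ with
\begin{equation}\label{eq:v}
|\nabla v(0)|=1,\qquad|\nabla v|\leq CD^{-1/2}(1+|z|/D).
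\end{equation}
We may also assume that $u_k(y_k)\to P\in N$. Then $u_k\circ\phi_k\to P$ locally uniformly on $\C\setminus A$, so $dv$ takes values in $T_PN$.

\smallskip
\emph{Step 2: the limit has no flux.}
Let $\Gamma$ be any circle in $\C\setminus A$. Let $X$ be a Killing field and $J_k$ the corresponding current of $u_k$ from Theorem \ref{thm:cons}. Put $\kappa_k=\mu_k/s_k$ and $b_k=(1+\kappa_k^2)^{\alpha_k-1}$. We claim that
\begin{equation}\label{eq:current}
\frac{\phi_k^*J_k}{b_k\mu_k}\to\langle dv,X(P)\rangle\quad\text{uniformly on }\Gamma .
\end{equation}
In the $\var$-case $b_k=1$, and the last two terms of $J_k$ contribute $O(\hat\var_k)$. In the $\alpha$-case the coefficient
\[
\frac{F\circ\phi_k}{b_k}=\Big(\frac{1+\kappa_k^2|\nabla v_k|^2}{1+\kappa_k^2}\Big)^{\alpha_k-1}
\]
lies between $1$ and $|\nabla v_k|^{2\alpha_k-2}$. Replacing it by $1$ therefore causes an error of at most $C\big||\nabla v_k|^{2\alpha_k-1}-|\nabla v_k|\big|$, which tends to zero uniformly on $\Gamma$. This proves \eqref{eq:current}.

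The curve $\phi_k(\Gamma)$ bounds a disc in $M$, and $\Div J_k=0$ on the whole disc, whether or not it contains bubbles. So $J_k$ has zero flux through this curve, and \eqref{eq:current} gives $\int_\Gamma\langle\partial_\nu v,X(P)\rangle=0$. The vectors $X(P)$ span $T_PN$, and hence
\begin{equation}\label{eq:flux}
\int_\Gamma\partial_\nu v=0\quad\text{for every circle }\Gamma\subset\C\setminus A .
\end{equation}

\emph{Step 3: Liouville's theorem.}
Applied to small circles, \eqref{eq:flux} gives the mean value property. Thus $v$ is harmonic and $\partial_zv$ is holomorphic on $\C\setminus A$. Near $a\in A$ we have $\partial_zv=O(|z-a|^{-3/2})$ by \eqref{eq:v}, so $a$ is at worst a simple pole. Its residue is $\frac1{4\pi}\int_\Gamma\partial_\nu v$, where $\Gamma$ is a small circle around $a$, and this is zero. So $\partial_zv$ is entire. By \eqref{eq:v} it is $O(|z|^{-1/2})$ at infinity, and therefore vanishes identically. This contradicts $|\nabla v(0)|=1$.
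\end{proof}

\section{Energy identity and no neck property for $\var$-harmonic maps}\label{sec:eps}

It remains to integrate the weight. Everything in this section is also valid in the $\alpha$-case, where $\var_k=0$.

\begin{lemma}\label{lem:int}
For every $x\in M$ we have
$\displaystyle\int_M\Big(W^2+\frac{W}{\dist(x,\cdot)}\Big)\leq C$, with $C$ independent of $x$ and $k$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to the set $\{x,x_k^1,\dots,x_k^m\}$. Then $\delta\leq C\rho$, and $t_j+\delta\leq Cd_j$ for $0\leq j\leq m$. Since $W\leq(m+1)/\rho$, the integrand is at most
\[
\frac{CW}{\delta}\leq C\sum_{j=0}^m\frac{\sqrt{t_j}}{\delta^{3/2}(t_j+\delta)} .
\]
Integrate in polar coordinates about each of the $m+1$ points, and use
\[
\int_0^\infty\frac{\sqrt{t_j}\,dr}{\sqrt r\,(t_j+r)}=\pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Let $\bar f_k$ be the mean of $f_k$. Green's representation formula on $M$, Proposition \ref{prop:main} and Lemma \ref{lem:int} give
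\[
|f_k(x)-\bar f_k|\leq C\int_M\frac{|\nabla f_k|}{\dist(x,\cdot)}\leq C\lambda_k\to0
\]
uniformly in $x$. At any fixed point outside $\Sigma$ we have $f_k\to0$, so $\bar f_k\to0$. This proves the no neck property.

The same two results give
\begin{equation}\label{eq:L2}
\int_Me_k(f_k)^2\leq C\lambda_k^2\to0 .
\end{equation}
Since $w_k=u_0+f_k$ and $u_0$ is smooth, it follows that
\begin{equation}\label{eq:local}
\int_{B_{R_0}(\xi)}e_k(w_k)^2\to\int_{B_{R_0}(\xi)}|\nabla u_0|^2 .
\end{equation}
For $0\leq j\leq m$, a change of variables and $\var_k/t_j^2\to0$ show that $\frac12\int_Me_k(\omega_k^j)^2\to E_0[\omega^j]$. For $i\neq j$, \eqref{eq:bubble} and \eqref{eq:sep} give
\[
\int_Me_k(\omega_k^i)\,e_k(\omega_k^j)\leq C\sup_M\sqrt{q_iq_j}\int_MW^2\to0 .
\]
Expanding $u_k=f_k+\sum_{j=0}^m\omega_k^j$ and using \eqref{eq:L2}, we obtain
\begin{equation}\label{eq:global}
\frac12\int_Me_k(u_k)^2\to E_0[u_0]+\sum_{j=1}^mE_0[\omega^j].
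\end{equation}
The limits \eqref{eq:global} and \eqref{eq:local} are the two parts of the energy identity.
\end{proof}

\section{Energy identity and no neck property for $\alpha$-harmonic maps}\label{sec:alpha}

In the $\alpha$-case, Section \ref{sec:eps} has already given the no neck property and the identities \eqref{eq:local} and \eqref{eq:global} for the Dirichlet energy. We only have to compare this energy with the $\alpha$-energy. Let $t=\min_{j\geq1}t_j$ be the smallest scale. By Proposition \ref{prop:main} and \eqref{eq:bubble},
\begin{equation}\label{eq:sup}
|\nabla u_k|+|\nabla w_k|\leq CW\leq C/t .
\end{equation}
So what we need is $t^{\alpha_k-1}\to1$. The role of this quantity was identified in \cite{LW}, and a polynomial bound like the following one was first proved in \cite{DL}.

\begin{lemma}\label{lem:poho}
$\alpha_k-1\leq Ct^{1/(4m)}$.
\end{lemma}

\begin{proof}
Let $y$ be the centre of a bubble of scale $t$, and put $\sigma_i=d_i(y)$ and $\theta=t^{1/(2m)}$. The $m+1$ numbers $\sigma_i$ include $t$ and $1$, so they cut $[t,1]$ into at most $m$ intervals. Let $r$ be the geometric mean of the endpoints of the interval that is longest on a logarithmic scale. Then
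\[
\min(r/\sigma_i,\sigma_i/r)\leq\theta\quad\text{for all }i,
\]
and in particular $t/\theta\leq r\leq\theta$. Write $B=B_r(y)$. On $\partial B$ the triangle inequality gives $d_i\geq\frac12\max(r,\sigma_i)$ for all $i$. Since $t_i\leq\sigma_i$, we get
\[
r|\nabla u_k|\leq CrW\leq C\sum_i\frac{\sqrt{r\sigma_i}}{\max(r,\sigma_i)}\leq C\sqrt\theta\quad\text{on }\partial B .
\]
By \eqref{eq:EL}, the stress-energy tensor
\[
S=2\alpha_kF\,\langle du_k\otimes du_k\rangle-(1+|\nabla u_k|^2)^{\alpha_k}g
\]
is divergence free. Its trace is $2F\big((\alpha_k-1)|\nabla u_k|^2-1\big)$, and $|S|\leq CF(1+|\nabla u_k|^2)$. The field $Z=\frac12\nabla\dist(\cdot,y)^2$ satisfies $\nabla Z=g+O(r^2)$ on $B$. The divergence theorem for $S(Z,\cdot)$ and the energy bound give
\[
2(\alpha_k-1)\int_BF|\nabla u_k|^2\leq2\int_BF+r\int_{\partial B}|S|+Cr^2\int_B|S|\leq C\theta\sup_MF .
\]
The integral on the left is bounded below by a positive constant, because $F\geq1$, $r/t\to\infty$ and the bubble is non-constant. By \eqref{eq:sup}, $\sup_MF\leq(C/t)^{2\alpha_k-2}\leq C\theta^{-1/2}$ for large $k$. Hence $\alpha_k-1\leq C\theta^{1/2}$.
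\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Lemma \ref{lem:poho} gives $(\alpha_k-1)\log t\to0$. Therefore, uniformly for $0\leq\tau\leq C/t^2$,
\[
\tau\leq(1+\tau)^{\alpha_k}-1\leq\alpha_k(1+\tau)^{\alpha_k-1}\tau=(1+o(1))\,\tau .
\]
By \eqref{eq:sup} we may take $\tau=|\nabla u_k|^2$ and $\tau=|\nabla w_k|^2$. Then \eqref{eq:global} and \eqref{eq:local} become the two parts of the energy identity. The no neck property was proved in Section \ref{sec:eps}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} C.~Bayer and A.~M.~Roberts, \emph{Energy identity and no neck property for $\var$-harmonic and $\alpha$-harmonic maps into homogeneous target manifolds}, arXiv:2502.08451.

\bibitem{DSW} B.~Deng, L.~Sun and J.~Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, arXiv:2103.15360.

\bibitem{DL} G.~Di Matteo and T.~Lamm, \emph{Energy identities, no-neck convergence and min-max constructions for $n$-harmonic maps}, arXiv:2612.37362.

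\bibitem{DHR} O.~Druet, E.~Hebey and F.~Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Mathematical Notes 45, Princeton University Press, 2004.

\bibitem{Helein} F.~H\'elein, \emph{Regularity of weakly harmonic maps from a surface into a manifold with symmetries}, Manuscripta Math. 70 (1991), 203--218.

\bibitem{Lamm} T.~Lamm, \emph{Fourth order approximation of harmonic maps from surfaces}, Calc. Var. Partial Differential Equations 27 (2006), 125--157.

\bibitem{Laurain} P.~Laurain, \emph{Concentration of CMC surfaces in a 3-manifold}, arXiv:2211.11813.

\bibitem{LZ} J.~Li and X.~Zhu, \emph{Energy identity and necklessness for a sequence of Sacks--Uhlenbeck maps to a sphere}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 103--118.

\bibitem{LQ} Y.~Li and W.~Qi, \emph{Three-circle inequalities for almost harmonic functions on cylinders}, arXiv:2610.23648.

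\bibitem{LW} Y.~Li and Y.~Wang, \emph{A weak energy identity and the length of necks for a sequence of Sacks--Uhlenbeck $\alpha$-harmonic maps}, Adv. Math. 225 (2010), 1134--1184.

\bibitem{LWcounter} Y.~Li and Y.~Wang, \emph{A counterexample to the energy identity for sequences of $\alpha$-harmonic maps}, Pacific J. Math. 274 (2015), 107--123.

\bibitem{LR} F.-H.~Lin and T.~Rivi\`ere, \emph{Energy quantization for harmonic maps}, Duke Math. J. 111 (2002), 177--193.

\bibitem{Moore} J.~D.~Moore, \emph{Equivariant embeddings of Riemannian homogeneous spaces}, Indiana Univ. Math. J. 25 (1976), 271--279.

\bibitem{Parker} T.~H.~Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.

\bibitem{QT} J.~Qing and G.~Tian, \emph{Bubbling of the heat flows for harmonic maps from surfaces}, Comm. Pure Appl. Math. 50 (1997), 295--310.

\bibitem{Roberts} A.~M.~Roberts, \emph{The generalised energy identity and length of necks for $\var$-harmonic maps}, arXiv:2602.10914.

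\bibitem{SU} J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. (2) 113 (1981), 1--24.

\bibitem{Sch} D.~Schlagenhauf, \emph{Stability of the Morse index for the $p$-harmonic approximation of harmonic maps into homogeneous spaces}, arXiv:2506.10761.

\end{thebibliography}

\end{document}
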